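\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ac}{\lambda_2}

\title{A Short Proof of Kolokolnikov's Conjecture\\ on Algebraic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kolokolnikov's conjecture, settled in 2026, states that a simple graph with
\(n\ge4\) vertices and \(2(n-2)\) edges has algebraic connectivity at most
\(2\).  This paper gives a short, self-contained proof.  One inequality,
applied to stars and to a three-vertex path, reduces the problem to
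elementary counting.  No computer calculation is used.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(G\) be a finite simple graph of order \(n\).  Its Laplacian \(L(G)\) is
the diagonal matrix of degrees minus the adjacency matrix, and has eigenvalues
\(0=\lambda_1(G)\le\lambda_2(G)\le\cdots\le\lambda_n(G)\).  Following
Fiedler~\cite{fiedler}, we call \(\ac(G)\) the \emph{algebraic connectivity}
of \(G\).

Kolokolnikov~\cite[Conjecture~1.5]{kolokolnikov} conjectured that the complete
bipartite graph \(K_{2,n-2}\) maximizes \(\ac\) among graphs of its order and
size.  We give a new proof of this statement.

\begin{theorem}\label{thm:main}
If \(G\) is a simple graph with \(n\ge4\) vertices and at most \(2(n-2)\)
edges, then \(\ac(G)\le2\).
\end{theorem}

Lemma~\ref{lem:example} shows that the bound is attained.

\begin{corollary}\label{cor:extremal}
For \(n\ge4\), the largest algebraic connectivity of a simple graph with \(n\)
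vertices and \(2(n-2)\) edges is \(\ac(K_{2,n-2})=2\).
\end{corollary}

Three proofs appeared in August 2026.  Zhu, Li, Ren, and Liu~\cite{zhu}, whose
proof is verified in Lean, use the irregular Moore bound and polynomial
estimates for \(n\ge48\), and separate arguments for several smaller ranges.
Chi, Wang, and Zheng~\cite{chi} cut the vertices of degree at least \(4\) into
connected pieces along spanning trees, and then distinguish cases by the
number of degree-\(3\) vertices.  Cioab\u{a}, Jayarajan, Kannan, and
Roy~\cite{cioaba} treat \(n\ge12\) with a series of test vectors and an inertia
argument for a Schur complement; the smaller orders are covered by
Kolokolnikov's computer search.

Several of our ingredients occur in these papers.  The closest precedent for
our main tool, Proposition~\ref{prop:neighborhood}, is Claim~1 of~\cite{chi}:
in a counterexample, a connected set \(A\) with at most \(2|A|\) boundary edges
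satisfies \(n\le6|A|-3\).  Our proof of the proposition combines the standard
use of two test vectors with separated supports (compare
\cite[Lemma~3.2]{liu}) with the deletion argument of
\cite[Proposition~2.4]{zhu}, written as the edge count familiar from bootstrap
percolation.  All three papers use stars like those of Lemma~\ref{lem:star},
and the count that gives \(n\ge32\) in Lemma~\ref{lem:large-hubs}.  Pairs of
neighbors are counted at orders \(14\) and \(15\) in~\cite[Claim~4]{chi}.
Finally, the path with degrees \((4,3,4)\) appears in~\cite{cioaba} as a
singular block of the Schur complement, where it is used to limit the number of
edges between degrees \(3\) and \(4\).

The simplification comes from the form of
Proposition~\ref{prop:neighborhood}.  It allows an arbitrary test vector, so it
applies to the \((4,3,4)\) path, whose seven boundary edges are one too many
for the bound of~\cite{chi}.  Once this path and the small stars are excluded,
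a single count ends the proof, with no Moore bound, tree decomposition, or
Schur complement.  The proposition also improves in the presence of short
cycles, and this settles the small orders.

Section~\ref{sec:soft} proves the proposition and describes the sets to which
it is applied.  Section~\ref{sec:exclusion} carries out the counting and
proves Theorem~\ref{thm:main}.

\section{Soft sets and local certificates}\label{sec:soft}

This section contains all the linear algebra in the proof.  We show that, in a
sparse graph with \(\ac>2\), any connected set that carries a vector of
Rayleigh quotient at most \(2\) has a large neighborhood.

Let \(G=(V,E)\) have \(n\) vertices and \(m\) edges.  We write \(d(v)\) for the
degree of \(v\) and \(\delta(G)\) for the minimum degree.  For
\(A\subseteq V\), the induced subgraph \(G[A]\) has \(e(A)\) edges, and
\(N[A]\) consists of the vertices of \(A\) and all their neighbors; we
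abbreviate \(N[\{v\}]\) to \(N[v]\).  Let \(D_3\) be the set of vertices of
degree \(3\), and let \(\tau(v)\) be the number of neighbors of \(v\) in
\(D_3\).

\subsection{The variational principle and the neighborhood bound}

\begin{lemma}[Sharpness]\label{lem:example}
If \(n\ge4\), then \(\ac(K_{2,n-2})=2\).
\end{lemma}

\begin{proof}
Zero-sum vectors supported on a single vertex class give the eigenvalue \(2\)
with multiplicity \(n-3\) and the eigenvalue \(n-2\) once.  The constant
vector gives \(0\).  As the trace is \(4n-8\), the last eigenvalue is \(n\).
\end{proof}

The quadratic form of \(L(G)-2I\) is
\begin{equation}\label{eq:form}
 Q(x)=\sum_{uv\in E}(x_u-x_v)^2-2\sum_{v\in V}x_v^2
     =\sum_{v\in V}(d(v)-2)x_v^2-2\sum_{uv\in E}x_ux_v .
\end{equation}
By the Courant--Fischer theorem, \(\ac(G)>2\) if and only if \(Q(x)>0\) for
every nonzero \(x\in\mathbb R^V\) with \(\sum_v x_v=0\).

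\begin{definition}[Soft set]
A set \(A\subseteq V\) is \emph{soft} if \(Q(x)\le0\) for some nonzero vector
\(x\) that vanishes outside \(A\).
\end{definition}

At the indicator vector of \(A\), the form \(Q\) equals the number of edges
leaving \(A\) minus \(2|A|\).  Hence
\begin{equation}\label{eq:indicator}
 \text{a nonempty set is soft if each of its vertices has at most two
 neighbors outside it.}
\end{equation}

\begin{proposition}[Neighborhood bound]\label{prop:neighborhood}
Suppose that \(\ac(G)>2\).  Let \(A\) be a soft set with \(G[A]\) connected,
and put \(W=N[A]\) and \(c=e(W)-|W|+1\).  Then \(c\ge0\) and
\(3n-m\le2|W|+1-c\).  In particular, if \(m=2(n-2)\), then
\begin{equation}\label{eq:key}
 n\le2|W|-3-c\le2|W|-3 .
\end{equation}
\end{proposition}

\begin{proof}
Since \(G[W]\) is connected, \(c\ge0\).

No set \(B\subseteq V\setminus W\) is soft.  Otherwise, let \(x\) and \(y\)
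witness the softness of \(A\) and \(B\).  These sets are disjoint and no edge
joins them, so \(x,y\) are linearly independent and
\[
 Q(\alpha x+\beta y)=\alpha^2Q(x)+\beta^2Q(y)\le0
 \qquad(\alpha,\beta\in\mathbb R).
\]
Some nonzero combination has coordinate sum zero, contrary to \(\ac(G)>2\).

By \eqref{eq:indicator}, every nonempty \(B\subseteq V\setminus W\) therefore
has a vertex with at least three neighbors outside \(B\).  So we can enlarge
\(W\) to \(V\) one vertex at a time, each new vertex having at least three
neighbors among those already present.  Counting edges gives
\[
 m\ge e(W)+3(n-|W|)=3n-2|W|-1+c. \qedhere
\]
\end{proof}

\subsection{Stars and a weighted path}

Apart from single vertices, we need only two kinds of soft set.

\begin{definition}[Hub]
A vertex \(v\) is a \emph{hub} if \(d(v)\ge3\) and \(\tau(v)\ge d(v)-2\).
\end{definition}

\begin{lemma}[Soft stars]\label{lem:star}
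Let \(A\) consist of a hub \(v\) of degree \(d\) and any \(d-2\) of its
neighbors in \(D_3\).  Then \(A\) is soft and \(|N[A]|\le3d-3\).
\end{lemma}

\begin{proof}
Each of the \(d-1\) vertices of \(A\) has at most two neighbors outside \(A\).
This bounds \(|N[A]|\), and \eqref{eq:indicator} shows that \(A\) is soft.
\end{proof}

\begin{lemma}[Soft paths]\label{lem:path}
Let \(v\in D_3\) have distinct neighbors \(u,w\) of degree at most \(4\).  Then
\(A=\{u,v,w\}\) is soft and \(|N[A]|\le10\).
\end{lemma}

\begin{proof}
Set \(x_v=2\), \(x_u=x_w=1\), and \(x=0\) elsewhere.  The second expression in
\eqref{eq:form} gives \(Q(x)\le(4+2+2)-2(2+2)=0\).  The vertices \(u,v,w\) have
at most \(3,1,3\) neighbors outside \(A\), respectively.
\end{proof}

\section{Exclusion of a counterexample}\label{sec:exclusion}

Call \(G\) a \emph{counterexample} if \(n\ge4\), \(m=2(n-2)\), and
\(\ac(G)>2\).  We show that a counterexample has at least \(32\) vertices and
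no hub of small degree.  It must then contain a soft path, whose neighborhood
is too small for \eqref{eq:key}.

\subsection{Degree identities and small hubs}

In a counterexample, a vertex of degree at most \(2\) would be a soft set by
\eqref{eq:indicator}, and \eqref{eq:key} would give \(n\le3\).  Thus
\(\delta(G)\ge3\).  Put \(X=\sum_{v:\,d(v)\ge5}(d(v)-4)\).  Since the degrees
sum to \(4n-8\),
\begin{equation}\label{eq:degrees}
 |D_3|=8+X,\qquad \sum_{v\in V}(d(v)-3)=n-8 .
\end{equation}
Moreover, Lemma~\ref{lem:star} and \eqref{eq:key} give
\begin{equation}\label{eq:hub}
 n\le6d(v)-9\qquad\text{for every hub }v.
\end{equation}

\begin{lemma}[Small hubs]\label{lem:small-hubs}
A counterexample has no hub of degree \(3\) or \(4\).
\end{lemma}

\begin{proof}
\emph{Degree \(3\).}  Such a hub forces \(n\le9\) by \eqref{eq:hub}.  By
\eqref{eq:degrees}, \(G\) consists of eight vertices of degree \(3\) and at
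most one further vertex, of degree \(4\).  Hence some vertex \(v\) has
\(N[v]\subseteq D_3\).  Let \(r\) be the number of \(4\)-cycles through \(v\).

For each neighbor \(u\) of \(v\), the set \(A=\{u,v\}\) is a soft star, and
\(W=N[A]\) has at most six vertices.  Since \(n\ge8\), inequality
\eqref{eq:key} gives \(|W|=6\) and \(c\le9-n\).  Thus \(uv\) lies in no
triangle, and \(G[W]\) has exactly \(c\) edges besides the five that meet
\(A\).  A \(4\)-cycle through \(uv\) is determined by its edge opposite to
\(uv\), which is one of these \(c\) edges.  Summing over the three edges at
\(v\) gives \(2r\le3(9-n)\).

As \(v\) lies in no triangle, the six paths of length two starting at \(v\) end
among the \(n-4\) vertices outside \(N[v]\).  Any two with the same end form a
\(4\)-cycle, so \(r\ge6-(n-4)=10-n\).  The two bounds on \(r\) give \(n\le7\),
a contradiction.

\smallskip
\noindent\emph{Degree \(4\).}  Such a hub forces \(n\le15\) by \eqref{eq:hub}.
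By the first case, \(D_3\) is independent, so
\[
 24+3X=3|D_3|\le m=2n-4\le26 .
\]
Hence \(n\ge14\) and \(X=0\): there are eight vertices of degree \(3\), and at
most seven other vertices, all of degree \(4\).  Each vertex of \(D_3\) is
adjacent to three pairs of the latter, and \(8\cdot3>\binom72\).  So two
vertices \(u,w\in D_3\) have two common neighbors \(y,z\) of degree \(4\).  For
the soft star \(A=\{u,y,w\}\), the set \(N[A]\) consists of \(N[y]\), the
vertex \(z\), and the third neighbors of \(u\) and \(w\).  Thus
\(|N[A]|\le8\), and \eqref{eq:key} gives \(n\le13\), a contradiction.
\end{proof}

\subsection{Two incidence counts}

We count the edges at \(D_3\) twice: first all of them, and then only those
leading to vertices of degree at least \(5\).

\begin{lemma}[Hubs have large degree]\label{lem:large-hubs}
In a counterexample, \(n\ge32\) and every hub has degree at least \(9\).
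\end{lemma}

\begin{proof}
Let \(g\) be the number of hubs.  A hub has \(\tau(v)\le d(v)\), and every
other vertex has \(\tau(v)\le d(v)-3\).  By \eqref{eq:degrees},
\[
 24+3X=3|D_3|=\sum_{v\in V}\tau(v)\le n-8+3g .
\]
All hubs have degree at least \(5\) by Lemma~\ref{lem:small-hubs}, so
\[
 n\ge32+3(X-g)\ge32+3\sum_{v\text{ a hub}}(d(v)-5)\ge32 .
\]
For a hub of degree \(d\), this and \eqref{eq:hub} give
\(3d+17\le n\le6d-9\), whence \(d\ge9\).
\end{proof}

\begin{lemma}[Existence of a soft path]\label{lem:existence}
Let \(G\) be any graph with \(\delta(G)\ge3\), with \(m<2n\), and with no hub
of degree \(5\), \(6\), or \(7\).  Then some vertex of \(D_3\) has two
neighbors of degree at most \(4\).
\end{lemma}

\begin{proof}
Every vertex \(v\) of degree \(d\ge5\) satisfies \(\tau(v)\le2(d-4)\): use
\(\tau(v)\le d-3\) when \(d\le7\), and \(\tau(v)\le d\) when \(d\ge8\).  If the
conclusion fails, each vertex of \(D_3\) has at least two neighbors of degree
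at least \(5\), so
\[
 2|D_3|\le\sum_{v:\,d(v)\ge5}\tau(v)\le2\sum_{v:\,d(v)\ge5}(d(v)-4).
\]
This says that \(\sum_{v\in V}(d(v)-4)\ge0\), contrary to \(m<2n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding an edge does not decrease \(Q\), and \(2(n-2)\le\binom n2\).  If the
theorem fails, there is therefore a counterexample \(G\) with exactly
\(2(n-2)\) edges.  By Lemmas~\ref{lem:large-hubs} and~\ref{lem:existence}, it
has \(n\ge32\) and contains the path of Lemma~\ref{lem:path}.  Applied to this
path, \eqref{eq:key} gives \(n\le17\), a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Kolokolnikov's conjecture follows from one neighborhood bound, applied to
single vertices, stars, and a three-vertex path.

For large \(n\) the argument is shorter still and proves more: \emph{every
graph with \(n\ge37\) vertices and fewer than \(2n\) edges has \(\ac\le2\)}.
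Indeed, if such a graph had \(\ac>2\), Proposition~\ref{prop:neighborhood}
would give \(|N[A]|\ge n/2>18\) for every connected soft set \(A\).  This
excludes vertices of degree at most \(2\), hubs of degree at most \(7\), and
the path of Lemma~\ref{lem:path}, contrary to Lemma~\ref{lem:existence}.  We
have not tried to optimize the constant \(37\), and we do not determine the
graphs that attain equality in Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{chi}
C.~Chi, J.~Wang, and J.~Zheng.
On a conjecture of Kolokolnikov on algebraic connectivity.
arXiv:2608.09822, 2026.

\bibitem{cioaba}
S.~M. Cioab\u{a}, A.~Jayarajan, M.~R. Kannan, and R.~Roy.
Maximizing the algebraic connectivity of graphs of given order and size: a
proof of a conjecture of Kolokolnikov.
arXiv:2608.09879, 2026.

\bibitem{fiedler}
M.~Fiedler.
Algebraic connectivity of graphs.
\emph{Czechoslovak Mathematical Journal} \textbf{23} (1973), 298--305.

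\bibitem{kolokolnikov}
T.~Kolokolnikov.
Maximizing algebraic connectivity for certain families of graphs.
\emph{Linear Algebra and its Applications} \textbf{471} (2015), 122--140.

\bibitem{liu}
Q.~Liu, Y.~Hong, X.~Gu, and H.-J. Lai.
Note on edge-disjoint spanning trees and eigenvalues.
\emph{Linear Algebra and its Applications} \textbf{458} (2014), 128--133.

\bibitem{zhu}
Z.~Zhu, J.~Li, Y.~Ren, and J.~Liu.
Maximizing algebraic connectivity with \(2(n-2)\) edges.
arXiv:2608.07360, 2026.  Numbering refers to the revised version, which covers
all \(n\ge4\).

\end{thebibliography}

\end{document}
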